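\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SP}{\Sigma_{\cP}}
\newcommand{\XP}{X_{\cP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{A simple strategy for cylinder absolute games on solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} Primary 11J61; Secondary 37C45, 91A44.}
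\footnotetext{\emph{Key words and phrases.} Solenoids, non-dense orbits, Schmidt's game.}}

\begin{abstract}
Let $\{A_j\}$ be countably many affine surjective endomorphisms of a solenoid over the circle, none of them a non-trivial translation. Singhal proved that the points whose orbit closures contain no periodic orbit form a cylinder absolute winning set, provided that only finitely many primes divide the denominators of the multipliers. We give a short, self-contained proof. Alice avoids a finite piece of the forward orbit of each target, and this lets her ignore all times outside a sequence with bounded gaps. By rescheduling her moves we also remove the condition on the denominators.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $\cP$ be a finite or infinite set of primes and let
\[
  \XP = \R \times \prod{}^{\prime}_{p \in \cP}\, \Q_p
\]
be the restricted product with respect to the subrings $\Z_p$. It is a vector space over $\Q$, and we identify $\Q$ with its diagonal copy in $\XP$. Put $R = \Z[\,1/p \mid p \in \cP\,]$. The \emph{solenoid} attached to $\cP$ is the compact group $\SP = \XP / R$, and $\Pi : \XP \to \SP$ is the quotient map. An \emph{affine surjective endomorphism} of $\SP$, or \emph{affine map} for short, has the form
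\[
  A x = q x + a, \qquad q \in R \setminus \{0\},\quad a \in \SP .
\]
We call $q$ its \emph{multiplier}. The \emph{$A$-orbit} of $x$ is the set $\{A^k x \mid k \geq 0\}$.

When $q \neq \pm 1$, almost every orbit is dense. Following the work of Dani~\cite{Dan88} on tori, Singhal~\cite{Sin18} showed that the exceptional points are nevertheless plentiful. They form a \emph{cylinder absolute winning} (CAW) set, a notion that we recall in \S\,\ref{S:games}. Our main purpose is to give a simpler proof of this result.

\begin{theorem}[{\cite[Theorem~1.1]{Sin18}}]\label{Th:main}
Let $\{A_j \mid j \in \N\}$ be affine maps of $\SP$. Assume that
\begin{enumerate}
  \item no $A_j$ is a non-trivial translation, and
  \item their multipliers lie in one finitely generated ring extension of $\Z$.
\end{enumerate}
Then there is a CAW set $F \subset \SP$ with the following property. For all $x \in F$, $j \in \N$ and $b \in R \setminus \{\pm 1\}$, the closure of the $A_j$-orbit of $x$ contains no periodic orbit of multiplication by $b$.
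\end{theorem}

The idea is as follows. If an orbit comes very close to a point $y$ at time $m$, then it is close to $Ay, \dots, A^L y$ at the next $L$ times. To keep it away from $y$ at all times, it is therefore enough to keep it away from the finite set $\{y, Ay, \dots, A^L y\}$ at one time out of every $L+1$ consecutive times. Each such time costs Alice a single cylinder, however large $L$ is. So she takes $L$ large enough to keep up with Bob.

After the definitions in \S\S\,\ref{S:sol}--\ref{S:games}, this is carried out in \S\,\ref{S:orbits}. The last section is not needed for Theorem~\ref{Th:main}. There we change only the timing of Alice's moves and obtain a stronger statement.

\begin{theorem}\label{Th:all}
Let $\{A_j \mid j \in \N\}$ be affine maps of $\SP$, none of them a translation of infinite order, and let $Y \subset \SP$ be countable. Then
\begin{equation}\label{E:FY}
  F(Y) = \big\{ x \in \SP \mid \overline{\{A_j^k x \mid k \geq 0\}} \cap Y = \emptyset \text{ for all } j \in \N \big\}
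\end{equation}
is cylinder $\beta$-absolute winning for every $0 < \beta < 1/3$.
\end{theorem}

This applies, for example, to the family of all surjective endomorphisms of the full solenoid, where $\cP$ consists of all primes. It is noted after \cite[Theorem~4.1]{Sin18} that the argument given there does not extend to arbitrary families.

\subsection{Comparison with the work of Singhal and others}

Between two of Alice's turns, Bob can shrink his ball so much that many iterates of $A$ need attention at once. The earlier arguments known to us meet this difficulty in one of two ways.

The first is to show that preimages of the target taken at different but comparable times either have the same centre or lie far apart. This goes back to Dani~\cite{Dan88}; see also \cite[Theorem~2.6]{BFKRW}. It is the route of~\cite{Sin18}, which proves a general winning criterion for families of sets inside cylinders (Theorem~3.2 there, modelled on~\cite{Dan86}). The criterion is then verified by a separation estimate involving an auxiliary lattice, and the proof ends with an appeal to the countable intersection property.

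The second way is to let Alice attack many preimages together. Broderick, Fishman and Kleinbock~\cite{BFK11} discard a fixed proportion of them in each round, a method that became the percentage game of~\cite{BFS13}. The potential game of Fishman, Simmons and Urba\'nski~\cite[Appendix~C]{FSU} serves the same end for Wu~\cite{Wu15} and, recently, for Ji~\cite{Ji26}. These papers concern spaces other than solenoids. They require a count over many rounds, or a theorem that converts strategies for an auxiliary game into strategies for the absolute game.

In our proof each move concerns one iterate of $A$ and is given by an explicit formula. The skipped iterates are recovered by the one inequality~\eqref{E:back}. We need no winning criterion, no comparison of preimages at different times and no auxiliary game.

The remaining ingredients are borrowed, although we prove what we use. Blocking in the most expanded coordinate comes from~\cite{Dan88,Sin18}, and our finite forward orbit is the counterpart of the finitely many backward iterates used there. Matching a time to a scale at which only one point of a uniformly discrete set matters is as in~\cite{BFK11}. Lemma~\ref{L:reply} is essentially contained in the proof of \cite[Theorem~3.2]{Sin18}. The division of the rounds into arithmetic progressions is Schmidt's~\cite[Theorem~2]{Sch66}.

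\section{Metric structure and expansion on solenoids}\label{S:sol}

The coordinates of $\XP$ are indexed by the \emph{places} $v \in \{0\} \cup \cP$, where $0$ stands for the real coordinate and $|\cdot|_0$ for the usual absolute value. As in~\cite{Sin18}, the distance between $\x$ and $\x'$ is $\norm{\x - \x'}$, where
\[
  \norm{\x}_0 = |x_0|_0, \qquad \norm{\x}_p = p^{-1} |x_p|_p, \qquad \norm{\x} = \sup_v \norm{\x}_v .
\]
We write $\overline{B}(\bc, r)$ for the closed ball with centre $\bc$ and radius $r$. If $r < 1$, it is a closed subset of $\bc + ([-1,1] \times \prod_p \Z_p)$, and so it is compact. An open \emph{cylinder} at the place $v$ is a set
\[
  C(\w, t, v) = \{ \x \in \XP \mid \norm{\x - \w}_v < t \}.
\]

An element $\rho$ of $R$ is either an integer or satisfies $|\rho|_p \geq p$ for some $p \in \cP$. This has two consequences.

First, $\norm{\rho} \geq 1$ for all non-zero $\rho \in R$. It follows that \emph{the preimage under $\Pi$ of a finite set is uniformly discrete}, meaning that the distances between its distinct points have a positive lower bound. Indeed, the differences of its points lie in finitely many cosets of $R$, and a coset has at most one element $\x$ with $\norm{\x} < 1/2$.

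Second, let $A$ be an affine map with multiplier $q \neq \pm 1$. Then
\[
  \lambda := \max_v |q|_v > 1 ,
\]
where the maximum exists because $|q|_v = 1$ for all but finitely many $v$. Fix a place $v$ at which it is attained and call it the \emph{dominant place} of $A$. By lifting the translation part, we lift $A$ to a bijection of $\XP$, also denoted by $A$. For all $k \geq 0$,
\begin{equation}\label{E:exp}
  \norm{A^k \x - A^k \x'} \leq \lambda^k \norm{\x - \x'}, \qquad
  \norm{A^k \x - A^k \x'}_v = \lambda^k \norm{\x - \x'}_v .
\end{equation}

\section{Absolute games with cylinders}\label{S:games}

In McMullen's absolute version~\cite{McM10} of Schmidt's game~\cite{Sch66}, Alice deletes a small ball at each turn. In~\cite{BFKRW} she deletes a neighbourhood of an affine subspace, and in~\cite{FSU} a neighbourhood of a member of a prescribed family of closed sets. In the game of~\cite{Sin18} she deletes a cylinder.

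Fix $0 < \beta < 1/3$ and $F \subset \XP$. Bob opens with any closed ball $B_1$. In round $n \geq 1$, given $B_n = \overline{B}(\bc_n, r_n)$, Alice deletes a cylinder $C(\w, t, v)$ with $0 < t \leq \beta r_n$. Bob replies with a closed ball
\[
  B_{n+1} \subset B_n \setminus C(\w, t, v), \qquad r_{n+1} \geq \beta r_n .
\]
As in~\cite{KL16,Sin18}, Alice \emph{loses} if Bob has no legal reply. If the game goes on for ever, she wins when $\bigcap_n B_n$ meets $F$. The set $F$ is \emph{cylinder $\beta$-absolute winning} if she has a winning strategy, and it is CAW if this holds for all sufficiently small $\beta$. For a subset of $\SP$, the game is played on $\XP$ with its preimage as the target.

\begin{lemma}\label{L:reply}
Bob has a legal reply to the deletion of $C = C(\w, \beta r, v)$ from $B = \overline{B}(\bc, r)$ if $v = 0$, or if $v = p$ and $(\beta r, r]$ contains an integral power of $p$. The last condition holds for every $r$ when $\beta \leq 1/p$.
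\end{lemma}

\begin{proof}
If $v = 0$, shift the real coordinate of $\bc$ by $\pm(1 - \beta) r$. The balls of radius $\beta r$ about the two resulting points lie in $B$. Their real projections are $2(1 - 2\beta) r > 2 \beta r$ apart, so one of the balls misses $C$.

If $v = p$, change the $p$-th coordinate of $\bc$ to get $\bc'$ with $\beta r < \norm{\bc - \bc'}_p \leq r$. By the ultrametric inequality, the balls of radius $\beta r$ about $\bc$ and $\bc'$ lie in $B$ and cannot both meet $C$.
\end{proof}

We say that Alice \emph{bisects} $B_n$ if she deletes $C(\bc_n, \beta r_n, 0)$. The real projections show that $r_{n+1} \leq r_n$ in every round, and that $r_{n+1} \leq r_n / 2$ after a bisection.

\section{Non-dense orbits of affine maps}\label{S:orbits}

We first describe the cylinders that Alice uses against one map and one target.

\begin{proposition}\label{P:rule}
Let $A$ be an affine map with multiplier $q \neq \pm 1$ and dominant place $v$. Let $y \in \SP$ and $\beta, \gamma \in (0,1)$. There is a rule assigning to each ball $B = \overline{B}(\bc, r)$ a cylinder $C(B)$ of the form $C(\w, \beta r, v)$, with the following property. Suppose that closed balls $D_1, D_2, \dots$ have radii satisfying
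\begin{equation}\label{E:radii}
  \rho_1 \geq \gamma, \qquad \rho_{n+1} \geq \gamma \rho_n, \qquad \rho_n \to 0 ,
\end{equation}
and that $\x \in D_n \setminus C(D_n)$ for all $n$. Then $y$ is not in the closure of the $A$-orbit of $\Pi(\x)$.
\end{proposition}

\begin{proof}
Choose an integer $L$ with $\lambda^L \geq 1/\gamma$ and put
\[
  Z = \Pi^{-1} \big( \{ y, Ay, \dots, A^L y \} \big).
\]
By \S\,\ref{S:sol}, there is $\eps \in (0,1]$ such that distinct points of $Z$ are at least $4\eps$ apart. Given $B = \overline{B}(\bc, r)$, let $k = k(B)$ be the integer for which
\[
  \eps / \lambda < \lambda^k r \leq \eps .
\]
At most one point of $Z$ is at distance less than $2\eps$ from $A^k \bc$. Let $\z$ be this point, or any point of $Z$ if there is none, and define
\[
  C(B) = C(A^{-k} \z, \beta r, v).
\]
Suppose that $k \geq 0$ and $\x \in B \setminus C(B)$. By~\eqref{E:exp}, we have $\norm{A^k \x - \z}_v \geq \lambda^k \beta r > \beta \eps / \lambda$, while $\norm{A^k \x - \z'} \geq 2\eps - \lambda^k r \geq \eps$ for every other $\z' \in Z$. Hence
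\begin{equation}\label{E:far}
  \operatorname{dist}(A^k \x, Z) \geq \beta \eps / \lambda .
\end{equation}

Now let $D_n$ and $\x$ be as in the statement, and put $k_n = k(D_n)$. By~\eqref{E:radii},
\[
  k_1 \leq L, \qquad k_{n+1} \leq k_n + L, \qquad k_n \to \infty .
\]
Given $m \geq 0$, let $k$ be the first term of this sequence with $k \geq m$. Then $0 \leq k - m \leq L$, so $A^{k-m} \y \in Z$ for every lift $\y$ of $y$. From~\eqref{E:exp} and~\eqref{E:far} we get
\begin{equation}\label{E:back}
  \lambda^L \norm{A^m \x - \y} \geq \norm{A^k \x - A^{k-m} \y} \geq \beta \eps / \lambda .
\end{equation}
This bound depends neither on $m$ nor on the lift $\y$. Thus the orbit of $\Pi(\x)$ misses a neighbourhood of $y$.
\end{proof}

Next we list Alice's tasks. Let $Y \subset \SP$ be non-empty and countable, and suppose that no $A_j$ is a translation of infinite order. An affine map with multiplier $-1$ is an involution, so every $A_j$ with multiplier $\pm 1$ has finite order. Enumerate the following pairs as $(T_i, y_i)$, $i \geq 1$, with repetitions allowed:
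\begin{itemize}
  \item $(A_j,\, y)$ for $y \in Y$, when $A_j$ has infinite order;
  \item $(x \mapsto 2x,\ A_j^k y)$ for $y \in Y$ and $k \geq 0$, when $A_j$ has finite order.
\end{itemize}
No $T_i$ has multiplier $\pm 1$, and with $F(Y)$ as in~\eqref{E:FY},
\begin{equation}\label{E:tasks}
  y_i \notin \overline{\{T_i^k x \mid k \geq 0\}} \ \text{ for all } i \quad \Longrightarrow \quad x \in F(Y).
\end{equation}
Indeed, if $A_j$ has finite order, then the $A_j$-orbit of $x$ is closed, and it contains $y$ only if $x = A_j^k y$ for some $k \geq 0$. The pairs of the second kind exclude this.

\begin{proof}[Proof of Theorem~\ref{Th:main}]
If $\Pi(\y)$ has period $n$ under multiplication by $b \in R \setminus \{\pm 1\}$, then $(b^n - 1)\y \in R$, and so $\y \in \Q$. It is therefore enough to show that $F(Y)$ is CAW for the countable set $Y = \Pi(\Q)$.

By the second hypothesis, the multipliers lie in $\Z[1/N]$ for some $N \geq 3$. The dominant place of each $T_i$ is then $0$ or a prime dividing $N$. Let $0 < \beta < 1/N$. Once Bob has opened, let $C_i(\cdot)$ be the rule of Proposition~\ref{P:rule} for $T_i$, $y_i$, $\beta$ and
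\[
  \gamma_i = \beta^{2^{i+1}} \min\{1, r_1\}.
\]
Alice plays as follows.
\begin{quote}
If $n$ is odd, she bisects $B_n$. If $n$ is an odd multiple of $2^i$ with $i \geq 1$, she deletes $C_i(B_n)$.
\end{quote}
By Lemma~\ref{L:reply}, Bob can always reply. The bisections force $r_n \to 0$, so the balls have a common point $\x$ by compactness. For each $i \geq 1$, the inequalities $r_{n+1} \geq \beta r_n$ show that the balls of rounds $2^i,\ 3 \cdot 2^i,\ 5 \cdot 2^i, \dots$ satisfy~\eqref{E:radii} with $\gamma = \gamma_i$. The point $\x$ lies in all these balls and in none of the deleted cylinders. Proposition~\ref{P:rule} and~\eqref{E:tasks} give $\Pi(\x) \in F(Y)$.
\end{proof}

\section{Families involving infinitely many primes}\label{S:all}

The second hypothesis of Theorem~\ref{Th:main} was used only to ensure that Bob can reply. Without it, Alice has to wait for a radius that satisfies the condition of Lemma~\ref{L:reply} before she deletes a cylinder at a large prime. She will therefore divide the scales among her tasks, instead of the rounds.

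\begin{proof}[Proof of Theorem~\ref{Th:all}]
We may assume that $Y \neq \emptyset$, and we use the pairs $(T_i, y_i)$ of \S\,\ref{S:orbits}. Let $p_i$ be the dominant place of $T_i$ if this is a prime, and let $p_i = 2$ otherwise. Fix $0 < \beta < 1/3$ and a power $M$ of $6$ with $M > 1/\beta$. Then $h = \log_M (1/\beta)$ lies in $(0,1)$, and each $\theta_i = \log_M p_i$ is irrational.

Let $S_i$ be the set of integers $s \geq 1$ such that
\begin{equation}\label{E:arc}
  u + h < s \theta_i < u + 1 \quad \text{for some odd multiple $u$ of $2^i$.}
\end{equation}
These are the times at which the orbit of $0$ under rotation by $\theta_i$ visits a certain open arc of the circle $\R / 2^{i+1} \Z$. Every forward orbit of this rotation is dense, so the successive preimages of the arc cover the circle. By compactness, finitely many of them do. Hence $S_i$ is infinite and its gaps are bounded by some $g_i$.

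Call the intervals
\[
  W(i,s) = [\, p_i^{-s},\ p_i^{-s} / \beta \,), \qquad s \in S_i,
\]
the \emph{$i$-windows}. With $u$ as in~\eqref{E:arc}, we have $u \geq 2^i$ and $W(i,s) \subset (M^{-u-1}, M^{-u})$. So windows with different indices $i$ are disjoint, and for each $\rho > 0$ only finitely many windows meet $[\rho, \infty)$.

Once Bob has opened, let $\sigma_i$ be the least $s \in S_i$ with $p_i^{-s} \leq r_1$. Let $C_i(\cdot)$ be the rule of Proposition~\ref{P:rule} for $T_i$, $y_i$, $\beta$ and $\gamma_i = \beta p_i^{-\sigma_i - g_i}$. Alice plays as follows.
\begin{quote}
If $r_n$ lies in an $i$-window that contains none of $r_1, \dots, r_{n-1}$, she deletes $C_i(B_n)$. If there is no such $i$, she bisects $B_n$.
\end{quote}
The condition $r_n \in W(i,s)$ says that $p_i^{-s} \in (\beta r_n, r_n]$, so Bob can always reply by Lemma~\ref{L:reply}. If the radii had a positive lower bound, they would visit only finitely many windows. Alice would then bisect in all but finitely many rounds, which is a contradiction. Thus $r_n \to 0$, and the balls have a common point $\x$.

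Fix $i$, and let $\sigma_i = s_1 < s_2 < \cdots$ be the elements of $S_i$ from $\sigma_i$ on. Each window $W(i, s_m)$ contains one of Bob's radii: the last $r_n$ with $r_n \geq p_i^{-s_m}$ satisfies $\beta r_n \leq r_{n+1} < p_i^{-s_m}$. Let $D_m$ be the first of his balls whose radius lies in $W(i, s_m)$, and let $\rho_m$ be this radius. Then $\x \in D_m \setminus C_i(D_m)$ and $\rho_m \to 0$. Moreover,
\[
  \rho_1 \geq p_i^{-\sigma_i} \geq \gamma_i, \qquad
  \rho_{m+1} \geq p_i^{-s_m - g_i} > \beta p_i^{-g_i} \rho_m \geq \gamma_i \rho_m .
\]
So Proposition~\ref{P:rule} applies for every $i$, and $\Pi(\x) \in F(Y)$ by~\eqref{E:tasks}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK11}
R.~Broderick, L.~Fishman and D.~Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1095--1107.

\bibitem{BFKRW}
R.~Broderick, L.~Fishman, D.~Kleinbock, A.~Reich and B.~Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 319--339.

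\bibitem{BFS13}
R.~Broderick, L.~Fishman and D.~Simmons, \emph{Badly approximable systems of affine forms and incompressibility on fractals}, J. Number Theory \textbf{133} (2013), 2186--2205.

\bibitem{Dan86}
S.~G.~Dani, \emph{Bounded orbits of flows on homogeneous spaces}, Comment. Math. Helv. \textbf{61} (1986), 636--660.

\bibitem{Dan88}
S.~G.~Dani, \emph{On orbits of endomorphisms of tori and the Schmidt game}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 523--529.

\bibitem{FSU}
L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1215.

\bibitem{Ji26}
H.~Ji, \emph{Absolute winning properties of exceptional sets for rational maps}, arXiv:2610.27796 (2026).

\bibitem{KL16}
D.~Kleinbock and T.~Ly, \emph{Badly approximable $S$-numbers and absolute Schmidt games}, J. Number Theory \textbf{164} (2016), 13--42.

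\bibitem{McM10}
C.~T.~McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. \textbf{20} (2010), 726--740.

\bibitem{Sch66}
W.~M.~Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Sin18}
L.~Singhal, \emph{Cylinder absolute games on solenoids}, arXiv:1805.09523 (2018).

\bibitem{Wu15}
W.~Wu, \emph{On non-dense orbits of certain non-algebraic dynamical systems}, arXiv:1507.08149 (2015).

\end{thebibliography}

\end{document}
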